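# LZ77 factorization from a linear sketch in compressed space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Lempel–Ziv compression can be carried out by a linear map. For a text length $N$ and a bound $k$, we give a random linear map to $O(k\log^8N)$ words. From its value, any text with at most $k$ LZ77 factors is recovered with high probability, in $\tilde O(Nk^2)$ time and $O(k\log^8N)$ working space. Hence a dynamic text can be stored in the space of its final LZ77 factorization, up to a polylogarithmic factor, even if its letters are written in arbitrary order and its intermediate versions are incompressible. We also prove a Slepian–Wolf theorem for LZ77 with polynomial-time decoding. Parties that never see each other's texts can compress them separately to the joint LZ77 size, again up to a polylogarithmic factor.

## 1 Introduction

### 1.1 Dynamic text in compressed space

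The LZ77 factorization [22] cuts a text $T$ into factors from left to right. Each factor is the longest prefix of the remaining text that also occurs at an earlier starting position, or a single letter if there is no such prefix. We write $z(T)$ for the number of factors, and $\tilde O$ hides factors polylogarithmic in the text length $N$.

Nishimoto, I, Inenaga, Bannai and Takeda [16] showed how to edit and index a text in $\tilde O(z(T))$ words, and how to compute its LZ77 factorization within that space. Recent work lowers the space of such indexes and of their construction [15, 17]. Other algorithms compute or approximate the factorization in small space [8, 18].

All these methods either read the text itself or keep a compressed copy of its current version. They do not apply when a repetitive text is assembled out of order. Halfway through writing the letters in random order, the set of written positions alone takes $\Omega(N)$ bits to describe.

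For sparse vectors, linear sketches remove this difficulty. Their value does not depend on the order of the updates, and only the final vector has to be sparse. We prove that the same is possible for LZ77-compressible texts, of which sparse vectors are a special case. Letters are elements of a finite field $\mathbb F$ with $N^8\le|\mathbb F|\le N^{O(1)}$, into which any alphabet of polynomial size can be embedded.

**Theorem 1.** *For all $N$ and $k\ge1$ there is a random linear map $\Lambda:\mathbb F^N\to\mathbb F^m$ with $m=O(k\log^8N)$ and the following properties. The map is stored in $O(m)$ words, and each entry of its matrix is computable in $O(\log N)$ time. For every fixed text $T$, with probability at least $1-1/N$:*

- *if $z(T)\le k$, a decoder computes the LZ77 factorization of $T$ from $\Lambda$ and $\Lambda T$ in $\tilde O(Nk^2)$ time and $O(m)$ words;*
- *if $z(T)>k$, the decoder returns the correct factorization or reports failure.*

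Thus we can maintain a text in $\tilde O(k)$ words under updates $T[i]\leftarrow T[i]+c$, each taking $\tilde O(k)$ time. These updates include writing a letter into an empty position and replacing a letter whose old value is supplied. The text needs to be compressible only when it is decoded. The decoder can then also build the index of [16] in compressed space.

The size is optimal up to a polylogarithmic factor. Binary texts with $\lfloor(k-2)/3\rfloor$ ones have at most $k$ factors, so $\Omega(k\log(N/k))$ bits are necessary.

The old value in a replacement cannot be dispensed with. Otherwise one could write any binary text and then overwrite all positions but one with zeros. The final text has $O(1)$ factors and reveals a chosen bit of the original, which forces $\Omega(N)$ bits of memory.

The sketch itself is not an index, and its updates are slower than those of [16]. We have not optimized the exponent 8.

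#### Related work.

Compressed sensing [5, 7] recovers sparse vectors efficiently from few linear measurements. Universal compressed sensing seeks the same for vectors with a short description [11]. The number of measurements is not the obstacle there: by a union bound, $O(k)$ random measurements determine a text with $k$ factors. The obstacle is decoding. The decoder of [11] minimizes description length over all candidates, and the gradient method of [4] needs a projection onto the set of compressible signals.

To our knowledge, no polynomial-time decoder for LZ77-compressible texts was known, even with $\mathrm{poly}(k)\cdot N^{o(1)}$ measurements. The sketches of Becker et al. [2] estimate compressibility but do not recover the text.

The closest earlier method is the file synchronization protocol of Irmak, Mihaylov and Suel [10]. It recovers block fingerprints level by level, recognizing most blocks in a text that the receiver already holds. In Theorem 1 there is no such text. The source of each factor is as unknown as the factor itself, and copies are not aligned with any fixed grid of blocks.

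Our decoder therefore works with *templates*, which are blocks whose prefix fingerprints are known only at some positions. We show that nearly complete templates at every scale suffice to read the text exactly. While the text cannot be read, a few random measurements improve a template with inverse polylogarithmic probability. Only $\tilde O(z(T))$ improvements are possible.

We use Karp–Rabin fingerprints [13], isolation by subsampling as in $\ell_0$-sampling [12], and the standard fact that leftmost occurrences meet factor boundaries (see [14]). The pointers between templates resemble those of block trees [3].

### 1.2 Compressing the texts of a collection separately

A repetitive collection compresses well because its texts copy from one another. Suppose now that texts $T_1,\dots,T_t\in\mathbb F^N$, with $t\le N$, belong to parties who cannot communicate. Each sends one message to a decoder, which may also hold a text $T_0$.

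**Definition 2 (Conditional LZ77 size).** For a nonempty $S\subseteq\{1,\dots,t\}$, list first the texts outside $S$, including $T_0$, and then the texts in $S$ by index. Factorize each text in $S$ greedily. A factor is a single letter, or a string that occurs in an earlier text of the list or at an earlier starting position of the same text. Let $z(S)$ be the total number of factors.

**Theorem 3.** *Let $k_1,\dots,k_t$ be positive integers. Party $i$ sends a random linear sketch of $T_i$ together with its description, in $O(k_i\log^8N)$ words. The parties share only one random field element. If*
$$\sum_{i\in S}k_i\ \ge\ z(S)\qquad\text{for every nonempty }S\subseteq\{1,\dots,t\},$$
*then, with probability at least $1-1/N$, the decoder recovers all the texts in polynomial time.*

These are the inequalities of Slepian and Wolf [19], with conditional LZ77 size in place of conditional entropy. For example, if every text is within edit distance $e$ of $T_1$, it suffices that each party sends $\tilde O(z(T_1)/t+e+1)$ words. For large $t$, no single message determines its own text, and no party knows how the texts align.

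#### Related work.

Linear encoders achieve the Slepian–Wolf rates universally for memoryless sources [6]. For individual strings, Ziv [21] studied side information at the decoder. Zimand [20] and Bauwens and Zimand [1] obtained the full rate region for Kolmogorov complexity. Their overhead is only additive, but their decoders do not run in polynomial time.

Efficient protocols exist when one text is sent to a receiver who holds a similar one [9, 10], and in that case they have smaller overhead than ours. We know of no earlier polynomial-time decoder for the whole region of Theorem 3.

## 2 Preliminaries

### 2.1 Strings

Positions start at 0, and $T[a..b)$ denotes $T[a]\cdots T[b-1]$. We extend every text by infinitely many zeros on both sides, and substrings may reach into these zeros. The *cut* $i\in\mathbb Z$ is the boundary between $T[i-1]$ and $T[i]$. Intervals are intervals of integers.

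We use a word RAM with $\Theta(\log N)$-bit words and count a field operation as one step. We assume that $N$ exceeds a suitable constant, and put
$$H=\lceil\log_2N\rceil+4,\qquad \eta=\frac1{128H},\qquad s=\frac{24}{\eta}.$$

In Sections 3 and 4 we fix a nonempty set $S$ as in Definition 2. Texts outside $S$ are *known*: the decoder has them. Theorem 1 is the case of one text and no known text.

### 2.2 Fingerprints

Choose a nonzero $\rho\in\mathbb F$ uniformly at random. This is the element shared by the parties. For a text $T$ and a cut $i$, let
$$\Phi_T(i)=\sum_{j<i}T[j]\rho^j .$$
Then $\rho^{-a}(\Phi_T(b)-\Phi_T(a))$ is the Karp–Rabin fingerprint of $T[a..b)$. In particular, $T[i]=\rho^{-i}(\Phi_T(i+1)-\Phi_T(i))$.

The sketch of $T$ includes $\Phi_T(N)$. So the decoder knows $\Phi_T$ at every cut outside $(0,N)$.

Call $\rho$ *good* if distinct substrings of the texts that have the same length, below $2^H$, have distinct fingerprints.

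**Fact 4.** *The element $\rho$ is good with probability $1-O(N^6/|\mathbb F|)$.*

*Proof.* There are $O(N)$ lengths and $O(N^2)$ distinct substrings of each length. Each pair of them collides for $O(N)$ values of $\rho$. ∎

Until Section 5 we fix a good $\rho$.

## 3 Templates

A *block of level $\ell$*, for $0\le\ell\le H$, is a set of $2^\ell$ consecutive cuts of one text. It may start anywhere. Its *string* is the substring of length $2^\ell-1$ between its first and last cuts. A block of positive level has two *halves*, which are blocks of level $\ell-1$.

**Definition 5 (Template, match).** A *template* is a block of a text $T'$ together with a subset $K$ of *marks*, at which the decoder can evaluate $\Phi_{T'}$. A *match* of level $\ell$ in a text $T$ is a set of cuts
$$(K+d)\cap[u,v],$$
where $K$ belongs to a template of level $\ell$, the cuts $u\le v$ lie in $K+d$, and $T[u..v)=T'[u-d..v-d)$.

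Every nonempty intersection of a match with an interval is again a match. See also Example 15.

The decoder starts with fully marked templates of two kinds. At each level it has one block of negative cuts, whose string is all zeros. It also has every block of a known text that meets $[0,N]$. Thus a single cut is always a match. Templates are never removed.

For a block $B$ of level $\ell$, let $\mathrm{cov}(B)$ be the largest size of a level-$\ell$ match contained in $B$. Its *deficiency* is
$$\mathrm{def}(B)=1-\mathrm{cov}(B)/2^\ell .$$
Both quantities depend on the current templates, and the decoder need not be able to compute them. Blocks of level 0 have deficiency 0. Shifting a block by $\Delta$ cuts changes $\mathrm{cov}$ by at most $|\Delta|$.

**Fact 6.** *Given a template, a shift $d$, cuts $u\le v$ in $K+d$, and the values $\Phi_T(u)$ and $\Phi_T(v)$, we can test whether $(K+d)\cap[u,v]$ is a match. If it is, then for each of its cuts $i$,*
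$$\Phi_T(i)=\Phi_T(u)+\rho^d\bigl(\Phi_{T'}(i-d)-\Phi_{T'}(u-d)\bigr).$$

*Proof.* The identity follows from equality of the substrings. Conversely, as $\rho$ is good, the identity for $i=v$ implies that equality. ∎

**Representation of templates.** The marks of each new template will be the union of at most two matches of the level below, one in each half. For each of these matches we store a pointer to its template, the numbers $d,u,v$, its size, the values $\Phi_T(u)$ and $\Phi_{T'}(u-d)$, and the rank of $u-d$ among the marks of that template. This takes $O(1)$ words.

By following one pointer per level, we can test whether a cut is marked, evaluate $\Phi$ at a mark, and count the marks before a cut. Each of these queries takes $\tilde O(1)$ time.

### 3.1 Reading a text from templates

Templates with gaps suffice to read a text exactly, because the gaps at one scale are filled at smaller scales.

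**Lemma 7.** *There is a deterministic procedure that, for a cut $i\in(0,N)$ of a text $T$, either returns $\Phi_T(i)$ or declares $i$ unresolved. If $i$ is unresolved, then for some level $1\le\ell_0\le H$,*
$$\mathrm{def}\bigl([\,i-2^{\ell_0-1},\,i+2^{\ell_0-1})\bigr)>1/64 .$$
*With $\mu$ templates, the procedure can be run on all cuts from left to right in $\tilde O(N\mu)$ time and $O(H)$ additional words.*

*Proof.* Let $c_\ell$ be $i$ rounded down to a multiple of $\max(1,2^{\ell-6})$, and let $W_\ell=[c_\ell-2^{\ell-1},c_\ell+2^{\ell-1})$. For $\ell=H,H-1,\dots,3$ we find a set $X_\ell$ of cuts on which we can evaluate $\Phi_T$, such that
$$|W_\ell\setminus X_\ell|\le2^\ell/16. \tag{1}$$
The cuts outside $(0,N)$ serve as $X_H$, since $N\le2^H/16$. For $\ell=3$, condition (1) forces $W_3\subseteq X_3$, and we obtain $\Phi_T(i)$.

Consider the step from level $\ell\ge4$ to level $\ell-1$. Write $L=2^\ell$ and $W_\ell=[a,a+L)$. Define the two *flanks*
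$$[a+L/16,\ a+3L/16)\qquad\text{and}\qquad[a+13L/16,\ a+15L/16).$$
Since $0\le c_{\ell-1}-c_\ell\le L/64$, the block $W_{\ell-1}$ lies between them.

We try every template of level $\ell$ and every shift $d$ that makes its block meet $W_\ell$. We proceed only if, in each flank $F$,
$$|X_\ell\cap F|+|(K+d)\cap F|>|F|. \tag{2}$$
Whenever an interval satisfies (2), so does one of its halves. Repeated halving therefore finds a cut of $X_\ell\cap(K+d)$ in each flank. Call these cuts $u$ and $v$, and apply Fact 6.

If some trial gives a match that misses at most $L/32$ cuts of $W_{\ell-1}$, we take the first such match as $X_{\ell-1}$. It satisfies (1). If no trial does, we declare $i$ unresolved.

We claim that the step succeeds whenever $\mathrm{def}(W_\ell)\le1/32$. Let $M$ be a largest match in $W_\ell$, given by $K$ and $d$. It misses at most $L/32$ cuts of $W_\ell$, so both flanks lie between its first and last cuts. Hence $M$ agrees with $K+d$ on the flanks. The left side of (2) is at least
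$$(L/8-L/16)+(L/8-L/32)>L/8 .$$
The cuts $u$ and $v$ then belong to $M$, so the test passes. The resulting match contains $M\cap W_{\ell-1}$, which proves the claim.

An unresolved cut thus has $\mathrm{def}(W_\ell)>1/32$ for some $\ell$. The block of level $\ell$ centered at $i$ is a shift of $W_\ell$ by at most $2^\ell/64$. Its deficiency therefore exceeds $1/64$.

Each $X_\ell$ is described in $O(1)$ words, and one step takes $\tilde O(\mu2^\ell)$ time. The set $X_{\ell-1}$ depends on $i$ only through $c_{\ell-1}$. In a left-to-right scan it is therefore recomputed $O(N/2^\ell+1)$ times. Since $2^H=O(N)$, the bounds follow. ∎

Cuts outside $(0,N)$ count as resolved. A text with no unresolved cut is *readable*.

### 3.2 Improving templates

For a block $B$ of level $\ell\ge1$ with halves $B'$ and $B''$, define
$$\mathrm{gain}(B)=\mathrm{def}(B)-\frac{\mathrm{def}(B')+\mathrm{def}(B'')}2=\frac{\mathrm{cov}(B')+\mathrm{cov}(B'')-\mathrm{cov}(B)}{2^\ell}.$$
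The gain is at most 1 and may be negative. Call $B$ *useful* if $\mathrm{gain}(B)\ge\eta$.

The next lemma finds useful blocks near any unresolved cut, using one distribution that does not depend on the cut.

**Lemma 8.** *Choose $\ell$ and $\ell_0$ independently and uniformly from $[1,H]$. If $\ell\le\ell_0$, choose $j$ uniformly from $[0,2^{\ell_0-\ell})$ and set $o_0=2^{\ell_0-1}-j2^\ell$. Otherwise set $o_0=0$. For every unresolved cut $i$, the level-$\ell$ block starting at $i-o_0$ is useful with probability at least $1/(128H^2)$.*

*Proof.* With probability $1/H$, the level $\ell_0$ is the one given by Lemma 7. Let $W$ be the block of that level centered at $i$.

For each $1\le\ell\le\ell_0$, partition $W$ into blocks of level $\ell$. Let $g_\ell$ be their average gain, and let $f_\ell$ be the fraction of them that are useful. Then $g_\ell\le f_\ell+\eta$. The gains telescope, and level 0 has no deficiency, so
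$$\frac1{64}<\mathrm{def}(W)=\sum_{\ell=1}^{\ell_0}g_\ell\le\sum_{\ell=1}^{\ell_0}f_\ell+\frac1{128}.$$
Given $\ell\le\ell_0$, the block starting at $i-o_0$ is a uniformly random member of the level-$\ell$ partition. The required probability is thus at least $H^{-2}\sum_\ell f_\ell\ge1/(128H^2)$. ∎

Suppose that we know $\Phi_T$ at $s$ sampled cuts of a block $B$ of level $\ell\ge1$. We *build a template on $B$* as follows. In each half that contains a sample, we find a largest match of level $\ell-1$ whose first and last cuts are samples in that half. The union of these matches is the set of marks.

By Fact 6, trying all templates, shifts and pairs of samples takes $\tilde O(N\mu)$ time. We call the new template an *improvement* if it has at least $\mathrm{cov}(B)+\eta2^\ell/2$ marks, where $\mathrm{cov}(B)$ is measured just before it is added.

**Lemma 9.** *If $B$ is useful and the $s$ samples are independent and uniform in $B$, the new template is an improvement with probability at least $1/2$.*

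*Proof.* Let $L=2^\ell$ and $D=\lceil\eta L/8\rceil$. Fix a largest match $M$ in each half.

If $|M|<D$, discarding $M$ loses fewer than $\eta L/8$ cuts. Otherwise, suppose that the samples hit both the first $D$ and the last $D$ cuts of $M$. The part of $M$ between its first and last samples is then one of the candidates. It loses at most $2(D-1)<\eta L/4$ cuts.

At most four sets of $D$ cuts must be hit. Each is missed with probability at most $e^{-s\eta/8}=e^{-3}$, and $4e^{-3}<1/2$. If all are hit, the number of marks is at least
$$\mathrm{cov}(B')+\mathrm{cov}(B'')-\eta L/2\ \ge\ \mathrm{cov}(B)+\eta L/2 .\qquad∎$$

Compressibility is used only in the following lemma.

**Lemma 10.** *In any sequence of templates built on texts in $S$, there are $O(z(S)H^3)$ improvements.*

*Proof.* Call the first position of every factor in Definition 2 an *anchor*, and also position $N$ of every text in $S$. There are at most $2z(S)$ anchors. Fix a level $\ell\ge1$ and let $L=2^\ell$.

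Consider an improvement on a block $B$ of this level, with string $w$. Since $\mathrm{cov}(B)<L$, the string $w$ is not all zeros and occurs in no known text. Choose its leftmost occurrence in the first text of $S$ that contains it.

This occurrence contains an anchor. Otherwise, having a nonzero letter, it would lie inside one factor and after that factor's first position. The source of the factor would then give an earlier occurrence.

So the chosen occurrence starts at one of the $L$ positions ending at an anchor. For each anchor, divide these positions into at most $4/\eta$ *cells* of at most $\lceil\eta L/4\rceil$ consecutive positions. Assign the improvement to a cell that contains the start of its chosen occurrence.

Suppose that an improvement on $B$, with marks $K$, is followed later by an improvement on $\tilde B$ in the same cell. Their chosen occurrences are offset by less than $\eta L/4$, so their strings agree on the overlap. The marks of $K$ in this overlap give a match inside $\tilde B$. Measuring each value of $\mathrm{cov}$ just before the respective improvement, we get
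$$\mathrm{cov}(\tilde B)\ \ge\ |K|-\eta L/4\ \ge\ \mathrm{cov}(B)+\eta L/4 .$$
These values never exceed $L$, so a cell receives $O(1/\eta)$ improvements. Summing over cells, anchors and levels gives $O(z(S)H/\eta^2)=O(z(S)H^3)$. ∎

## 4 Linear sketch

**Packets.** Fix a prime $p$ with $2^{2H}<p<2^{2H+1}$. A *packet* for a text $T$ is made from the following random choices:

1. a level $\ell$ and an offset $o_0$, as in Lemma 8;
2. offsets $o_1,\dots,o_s$, independent and uniform in $[0,2^\ell)$;
3. independent uniform numbers $e\in[0,2H]$ and $\alpha,\beta\in[0,p)$.

The last three numbers define a set of *starts*
$$R=\{a\in[-2^H,2^H):(\alpha a+\beta)\bmod p<2^e\}.$$
Given $e$, the events $a\in R$ are pairwise independent and have probability $q=2^e/p$. The packet holds the $s$ field elements
$$y_j=\sum_{a\in R}\Phi_T(a+o_j),\qquad 1\le j\le s .$$

The sketch of a text with budget $k$ consists of $\Phi_T(N)$ and $CkH^7$ independent packets, for a sufficiently large constant $C$. Its values and its random choices take $O(kH^8)$ words.

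The sketch is linear. The coefficient of $T[i]$ in $y_j$ is $\rho^i$ times the number of $a\in R$ with $a>i-o_j$. To count these starts, note that the indicator of $x\bmod p<2^e$ equals $\lfloor x/p\rfloor-\lfloor(x-2^e)/p\rfloor$. Sums of such floors over an arithmetic progression are computed in $O(\log p)$ steps by the standard Euclidean recursion. So each coefficient takes $O(\log N)$ time.

**Processing a packet.** Let $U$ be the current set of unresolved cuts of $T$. Call a start $a\in[-2^H,2^H)$ *open* if $a+o_j\in U$ for some $0\le j\le s$. Unless $R$ contains exactly one open start, we discard the packet.

If $a$ is the only open start in $R$, all cuts $a'+o_j$ with $a'\in R\setminus\{a\}$ are resolved. Subtracting their values from $y_j$ leaves $\Phi_T(a+o_j)$. We use these $s$ samples to build a template on the block $[a,a+2^\ell)$.

Two scans by Lemma 7 suffice. The first determines whether there is a unique open start in $R$, and the second performs the subtractions. A packet therefore takes $\tilde O(N\mu)$ time and $O(H)$ additional words, and it adds at most one template.

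**Lemma 11.** *Fix the current templates, and suppose that $T$ is not readable. A fresh packet for $T$ yields an improvement with probability $\Omega(H^{-4})$.*

*Proof.* Put $Q=(s+1)|U|$. There are at most $Q$ open starts, whatever the offsets are. Since $2Q<p$, some value of $e$ gives
$$\frac1{4Q}<q\le\frac1{2Q}.$$
This value is drawn with probability $1/(2H+1)$.

For $i\in U$, let $E_i$ be the event that all of the following hold:

- the level-$\ell$ block starting at $a=i-o_0$ is useful;
- the samples $a+o_1,\dots,a+o_s$ would give an improvement on this block;
- $e$ has the value above;
- $a$ is the only open start in $R$.

The start $a$ lies in $[-2^H,2^H)$, and it is open because $a+o_0=i$. By Lemmas 8 and 9, the first two conditions hold with probability at least $1/(256H^2)$. They do not involve $e$, $\alpha$ or $\beta$.

Given the level, the offsets and this value of $e$, pairwise independence shows that the last condition has probability at least
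$$q-Qq^2\ \ge\ q/2\ >\ \frac1{8Q}.$$

The events $E_i$ are disjoint, since different cuts $i$ give different starts. Each of them yields an improvement. Their total probability is at least
$$\frac{|U|}{256H^2\,(2H+1)\,8Q}=\Omega(H^{-4}).\qquad∎$$

The *run for $S$* starts from the initial templates and processes the packets of the texts in $S$ in a fixed order. All these texts share one set of templates. Before the first packet and after each packet, the run checks whether some text in $S$ is readable, and stops if so.

**Lemma 12.** *Let $\kappa=\sum_{i\in S}k_i\ge z(S)$. With probability at least $1-\exp(-\kappa H^3)$, the run for $S$ finds a readable text.*

*Proof.* Call a packet *successful* if it yields an improvement or if the run has stopped before it. By Lemma 11, each packet is successful with probability at least $cH^{-4}$, for an absolute constant $c>0$, conditioned on all earlier packets. The number of successes thus stochastically dominates a binomial variable with mean $cC\kappa H^3$.

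If no readable text is found, every success is an improvement. By Lemma 10 there are then at most $C'\kappa H^3$ successes, for an absolute constant $C'$. Choose $C$ so that $cC\ge\max(2C',8)$. The Chernoff bound shows that so few successes occur with probability at most $\exp(-cC\kappa H^3/8)\le\exp(-\kappa H^3)$. ∎

## 5 LZ77 factorization in compressed space

We use the following result for the final conversion. Let $z'$ be the size of the LZ77 factorization in which a factor may not overlap its source.

**Lemma 13 ([16]).** *A text of length at most $N$ can be maintained under insertions of letters, in $\tilde O(1)$ time per insertion, as a signature encoding of $O(z'\log N\log^*N)$ words. From this encoding, the LZ77 factorization, with or without overlaps, can be computed in $\tilde O(z')$ time within the same space.*

Doubling splits a factor that overlaps its source into $O(\log N)$ factors that do not. Greedy factorization minimizes the number of factors, so $z'=O(z(T)\log N)$. This bound also holds for every prefix of $T$.

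*Proof of Theorem 1.* The sketch and its properties were given in Section 4. Perform the run for the single text $T$. If $z(T)\le k$, then by Fact 4 and Lemma 12 the text becomes readable except with probability $O(N^{-2})+\exp(-kH^3)\le1/N$.

There are $O(kH^7)$ packets, and hence $\mu=O(kH^7)$ templates of $O(1)$ words each. The run takes $\tilde O(Nk^2)$ time and $O(kH^8)$ words. One more scan by Lemma 7 produces the letters of $T$ in order. We append them to a signature encoding and apply Lemma 13, which stays within these bounds.

The decoder reports failure if the packets run out or if it exceeds its time or space bound. When $\rho$ is good, every value of $\Phi_T$ that it computes is correct, whatever $z(T)$ is. This proves the second assertion. ∎

*Proof of Theorem 3.* Start with $S=\{1,\dots,t\}$ and perform the run for $S$. When a text becomes readable, write it out, remove it from $S$, and start a new run with that text known. The new run discards the templates built so far and uses the same packets again. There are at most $t$ runs, each taking polynomial time.

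The sets $S$ that occur depend on the packets, so we take a union bound over all sets. For a fixed $S$, the run is determined by the true texts and the random choices, and Lemma 12 applies with $\kappa\ge|S|$. For a good $\rho$, the probability that the run fails for some nonempty $S$ is at most
$$\sum_{S\ne\emptyset}\exp(-|S|H^3)=\bigl(1+\exp(-H^3)\bigr)^t-1=O(N^{-2}).$$
Together with Fact 4, this proves the theorem. ∎

The guarantees above hold for each fixed input. With a larger field, one map works for all compressible inputs at once.

**Corollary 14.** *For $1\le k\le N$ there is a binary linear code of length $N$ and redundancy $O(k^2\log^9N)$ that corrects, in polynomial time, every error vector with at most $k$ LZ77 factors. A randomized polynomial-time construction yields such a code with probability at least $1-1/N$.*

*Proof.* Use the sketch over $\mathbb F=\mathrm{GF}(2^b)$, with $b$ a sufficiently large multiple of $k\log N$. The upper bound on $|\mathbb F|$ was needed only to count words and operations.

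At most $N^{3k}$ binary texts have at most $k$ factors. Each fails to be recovered with probability at most $O(N^6/2^b)+\exp(-kH^3)$. By a union bound, all of them are recovered with probability at least $1-1/N$.

On binary texts, the sketch is linear over $\mathrm{GF}(2)$ and has $O(k^2\log^9N)$ bits. Take its kernel as the code. The sketch of a received word equals the sketch of its error vector, which the decoder recovers. ∎

## A Appendix: Supplementary example

**Example 15 (Template and match).** Let $T=\mathtt{abcabcab}$, and suppose that the level-2 block $\{0,1,2,3\}$ is a template with marks $K=\{0,1,3\}$. The decoder knows the letter $\mathtt a$ and the fingerprint of $\mathtt{bc}$, but need not know the letters of $\mathtt{bc}$.

Since $T[3..6)=T[0..3)$, the set $K+3=\{3,4,6\}$ is a match. Hence $\mathrm{def}(\{3,4,5,6\})\le1/4$. Given $\Phi_T(3)$ and $\Phi_T(6)$, Fact 6 verifies this match without reading $\mathtt{bc}$, and yields
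$$\Phi_T(4)=\Phi_T(3)+\rho^3\bigl(\Phi_T(1)-\Phi_T(0)\bigr).$$
The match says nothing about cut 5, which is left to other templates.
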